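# The semiclassical spectrum of the Ising CFT at next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimensions of operators made of $n$ fields in the critical $\lambda\phi^4$ theory in $d=4-\epsilon$ are known to next-to-leading order in $1/n$ at fixed $\lambda n$. We compute the complete following order, exactly in $\lambda n$, for any fixed number of derivatives and any Lorentz representation. The result is a set of explicit series with no fitted constants, convergent for almost every $\lambda n$ at which the classical orbit is stable. It fixes the third-highest power of $n$ at every loop order and splits Lorentz multiplets that were degenerate at the previous order. It reproduces known diagrammatic results up to three loops. We also show that level crossings with nonzero mixing first appear at this order and are dense in $\lambda n$.

## I. Introduction

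Operators built from many fields are hard to reach in a conformal field theory (CFT), even at weak coupling. Their loop expansion is governed by $\lambda n$, and the number of operators that mix grows quickly with $n$. For charged operators both difficulties are overcome by expanding around a classical state on the cylinder $\mathbb R\times S^{d-1}$ [1,2]. For neutral operators the classical state is a periodic orbit [3,4].

We consider the Wilson–Fisher fixed point of $\mathcal L=\frac12(\partial\phi)^2-\frac\lambda4\phi^4$. Operators are labelled by the number $n$ of fields and by the numbers $q_\ell$ of fields carrying angular momentum $\ell\ge1$. For $n\to\infty$ with $\epsilon n$ and $\{q_\ell\}$ fixed,

$$\Delta=nC_0+C_1+\frac{C_2}{n}+\dots\tag{1}$$

The coefficient $C_0$ was found in [4]. Antipin, Bersini, Hafjall, Muco and Sannino [5] obtained the next-to-leading order (NLO) term $C_1$ by the periodic-orbit method of [6]. The later accounts [7,8], which include the extension to $O(N)$, work to the same order. Diagrammatic calculations reach five loops or more for light operators, but only one loop for general ones [9–12]. To our knowledge $C_2$ has not been computed.

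Here we determine $C_2$. Since $C_1$ is linear in the $q_\ell$, it describes free quanta, and all Lorentz representations built from the same quanta are degenerate. The new order contains their interactions, their self-energies and the two-loop energy of the orbit. We work in formal perturbation theory with dimensional regularization, so $O(n^{-2})$ denotes the next term of the series and is not an error bound.

We first fix notation. The sphere has unit radius, $\mu=1-\epsilon/2$, and

$$g=\frac{\mu\lambda_*}{2\pi^2}=\frac{4\epsilon}{9}\Big[1+\frac{7\epsilon}{54}-\Big(\frac{1127}{5832}+\frac{4\zeta_3}{9}\Big)\epsilon^2+\dots\Big],\qquad I=n-\sum_\ell q_\ell+\frac12,\qquad j=gI .\tag{2}$$

The orbit solves $\ddot u+\mu^2u+u^3=0$ and has action variable $j$ and energy $e$ [4]:

$$u=\mu\sqrt{\tfrac{2m}{1-2m}}\;{\rm cn}\Big(\tfrac{\mu t}{\sqrt{1-2m}}\Big|m\Big),\qquad e=\frac{\mu^4m(1-m)}{(1-2m)^2},\qquad j=\frac{4\mu^3[(2m-1)\mathbb E+(1-m)\mathbb K]}{3\pi(1-2m)^{3/2}} .\tag{3}$$

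Here $\mathbb K(m)$ and $\mathbb E(m)$ are the complete elliptic integrals. The frequency is $\Omega=de/dj$, and we set $y=u^2$. Angle brackets denote time averages. A prime denotes $\partial_j$ at fixed $\theta=\Omega t$.

Harmonics of degree $\ell$ have free frequency $w_\ell=\ell+\mu$ and multiplicity $N_\ell=w_\ell(2\mu)_\ell/(\mu\,\ell!)$. With $z=w_\ell^2$, their mode functions on the orbit are

$$\begin{gathered}f_\ell=\sqrt{R_\ell}\,\exp\Big(-i\int_0^t\frac{dt}{2R_\ell}\Big),\qquad R_\ell=\frac{|P|}{2\sqrt Q},\qquad \omega_\ell=\Big\langle\frac1{2R_\ell}\Big\rangle,\\ P=(z-\mu^2)(z-4\mu^2)-9e-\tfrac32(z-4\mu^2)y+\tfrac94y^2,\\ Q=(z-\mu^2)\big[(z-\mu^2)(z-4\mu^2)-9e\big]\big[z(z-4\mu^2)-12e\big].\end{gathered}\tag{4}$$

The stability angles of [5] are $2\pi(\omega_\ell/\Omega-1)$. We assume that the orbit is stable, meaning $Q>0$ for all $\ell\ge1$ at $d=4$. This holds for $0<m<3/8$ and in a sequence of windows above that value [5].

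For functions $F=\sum_\nu F_\nu e^{-i\nu t}$ we define

$$[F,\tilde F]=\sum_\nu\frac{F_\nu^*\tilde F_\nu}{\nu},\qquad [F]=[F,F].\tag{5}$$

**Main result.** Through order $1/n$,

$$\boxed{\ \Delta=\frac eg+E_1+\sum_{\ell\ge1}q_\ell\,\omega_\ell+g\,\mathcal W+O(n^{-2})\ }\tag{6}$$

where

$$E_1=-\frac\mu2-\frac{3\langle y\rangle}{4\mu}+\frac12\sum_{\ell\ge1}N_\ell\Big(\omega_\ell-w_\ell-\frac{3\langle y\rangle}{2w_\ell}+\frac{9\langle y^2\rangle}{8w_\ell^3}\Big).\tag{7}$$

The first three terms of (6) are evaluated in $d$ dimensions. Their Taylor expansion at fixed $\epsilon n$ gives $nC_0+C_1$ and part of $C_2$. The rest of $C_2$ is $j\mathcal W$, evaluated at $d=4$ and $j=4\epsilon n/9$, with

$$\mathcal W=\mathcal Z+\frac34\langle G_0^2\rangle+\mathcal S+\sum_{\ell\ge1}q_\ell\big(3\langle G_0R_\ell\rangle+\Sigma_\ell\big)+\sum_{\rm pairs}\mathcal V .\tag{8}$$

We now list the terms of (8), setting $\mu=1$.

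*Tadpoles and recoil of the orbit.* Let

$$G_0=-\frac12+\sum_{\ell\ge1}w_\ell^2\Big(R_\ell-\frac1{2w_\ell}+\frac{3y}{4w_\ell^3}\Big),\qquad G=G_0+2\sum_{\ell\ge1} q_\ell R_\ell .\tag{9}$$

Both are quadratic polynomials in $y$. Let $D$ be the cubic polynomial fixed by $\partial_yD=\frac32G$ and $\langle D\rangle=\sum_{\ell\ge1}(q_\ell+\frac12w_\ell^2)\langle\dot R_\ell^2/2R_\ell\rangle$. Then

$$\begin{gathered}\mathcal Z=\frac1{24}\Big(\frac{1+3\langle y\rangle}{\Omega}\Big)'+\frac{\Omega'\langle D^2\rangle}{2\Omega^2}-\frac{3\langle y'DG\rangle}{2\Omega}+\sum_{\ell\ge1}(w_\ell^2+2q_\ell)Z_\ell,\\ Z_\ell=\frac{\Omega'}{4\Omega^2}\Big\langle\frac{\chi_\ell^2+\dot R_\ell^2/4}{R_\ell^2}\Big\rangle-\frac{3\langle y'\chi_\ell\rangle}{2\Omega},\qquad\chi_\ell=\frac{\dot R_\ell^2-R_\ell\ddot R_\ell}{2}.\end{gathered}\tag{10}$$

*Loops.* In (11)–(14) a subscript $i=1,2,3$ stands for $\ell_i\ge1$. Let $A_{123}=w_1w_2w_3$ if the $\ell_i$ obey the triangle inequalities and have an even sum, and $A_{123}=0$ otherwise. Put $S_k=\sum_{\ell_1+\ell_2+\ell_3=2k}A_{123}[uf_1f_2f_3]$, and let $H_k$ be the harmonic numbers. The two-loop sunset is

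$$\mathcal S=\frac{21}{64}\langle y\rangle+\Big(\frac{741}{512}-\frac{9\pi^2}{128}\Big)\langle y^2\rangle-6\sum_{k\ge1}\Big\{S_k-\frac{2k+3}{64}\langle y\rangle-\frac{48\langle yG_0\rangle+(19-36H_k)\langle y^2\rangle}{128(k+1)}\Big\},\tag{11}$$

and the self-energy is

$$\Sigma_\ell=-18\sum_{\ell_1}\Big\{\sum_{\ell_2}\frac{A_{\ell12}}{w_\ell^2}\Big([uf_1f_2f_\ell]+[uf_1f_2f_\ell^*]\Big)-\frac{\langle yR_\ell\rangle}{4w_1}\Big\}.\tag{12}$$

*Pair interaction.* On two quanta coupled to the $SO(4)$ representation $(J,\bar J)$,

$$\begin{aligned}\mathcal V=\frac{6}{1+\delta_{\ell_1\ell_2}}\Big\{s\langle R_1R_2\rangle-6\sum_{L\ge1}\Big(&s\,\delta_{L,2J}\,\mathcal G_L(f_1f_2,f_1f_2)+t_L\,\mathcal G_L(R_1,R_2)\\&+x_L\,\mathcal G_L(f_1f_2^*,f_1f_2^*)\Big)\Big\}+2w_1^2Z_1\,\delta_{J0}\delta_{\bar J0}.\end{aligned}\tag{13}$$

Here $\mathcal G_L(F,\tilde F)=[uf_LF,uf_L\tilde F]+[uf_L\tilde F^*,uf_LF^*]$ and $s=\delta_{J\bar J}\,w_1w_2/(2J+1)$. The other weights are products of $6j$ symbols:

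$$t_L=(-1)^{J-\bar J}w_1w_2w_L\prod_{X=J,\bar J}\begin{Bmatrix}\frac{\ell_1}2&\frac{\ell_2}2&X\\ \frac{\ell_2}2&\frac{\ell_1}2&\frac L2\end{Bmatrix},\qquad x_L=w_1w_2w_L\prod_{X=J,\bar J}\begin{Bmatrix}\frac{\ell_1}2&\frac{\ell_2}2&X\\ \frac{\ell_1}2&\frac{\ell_2}2&\frac L2\end{Bmatrix}.\tag{14}$$

The sum over $L$ is finite. For three or more quanta, $\sum_{\rm pairs}\mathcal V$ is a finite matrix on the states with given $\{q_\ell\}$, and its eigenvalues enter (8).

Appendix A derives these formulas and shows that the series converge for almost every stable $j$. The only multiloop input is the beta function.

## II. The small $\lambda n$ limit

Expanding (6) term by term, first in $1/n$ and then in $j$, gives the coefficients of $n^{k+1}$, $n^k$ and $n^{k-1}$ at order $\epsilon^k$. The last of these is beyond NLO. The intermediate steps are in Appendix B.

For the operators $\phi^n$, which have all $q_\ell=0$,

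$$\mathcal W_{\rm vac}=\frac9{32}-\frac{19}{256}\,j+\Big(\frac{4485}{1024}-\frac{243}{64}\zeta_3\Big)j^2+O(j^3).\tag{15}$$

In terms of $I=n+\frac12$, the part of (6) beyond NLO is then

$$\frac38\,\epsilon-\frac{169}{432}\,\epsilon^2I+\frac{27871-14256\,\zeta_3}{34992}\,\epsilon^3I^2+\dots\tag{16}$$

The known three-loop dimension, as quoted in [5], is

$$\begin{aligned}\Delta_n={}&\mu n+\frac{n(n-1)}6\epsilon-\frac{n(17n^2-67n+47)}{324}\epsilon^2\\&+(0.0321502\,n^4-0.123379\,n^3+0.0734761\,n^2+0.0270975\,n)\,\epsilon^3 .\end{aligned}$$

Substituting $n=I-\frac12$ gives $\frac38$, $-\frac{169}{432}$ and $0.30677$ for the three coefficients, in agreement with (16). Every $q_\ell$-independent term of (8) contributes to the third one.

For one quantum with $\ell=2$, that is for $\partial^2\phi^n$, we obtain

$$\Delta=\mu n+2+\frac{(n-2)(3n+1)}{18}\epsilon-\frac{102n^3-539n^2+435n+O(1)}{1944}\epsilon^2+\dots\tag{17}$$

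The one-loop term is the complete known result [10,11]. Equation (B5) extends (17) to any spin.

The first multiplet that is degenerate at NLO has $q_2=2$. For it we find

$$\Delta=\mu n+4+\frac{3n^2-7n-a+O(1/n)}{18}\,\epsilon-\Big(\frac{17}{324}n^3-\frac{169}{486}n^2+b\,n+O(1)\Big)\epsilon^2+\dots\tag{18}$$

| Operator | $(J,\bar J)$ | $a$ | $b$ |
|---|---|---|---|
| $\Box^2\phi^n$ | $(0,0)$ | $0$ | $443/972$ |
| $\partial^2\Box\phi^n$ | $(1,1)$ | $4$ | $569/1620$ |
| mixed-symmetry $\partial^4\phi^n$ | $(2,0)\oplus(0,2)$ | $6$ | $139/486$ |
| $\partial^4\phi^n$ | $(2,2)$ | $12$ | $2833/4860$ |

The degeneracy is completely lifted.

The first row can be tested against diagrams. Reference [12] gives the $\epsilon^2$ coefficients $\frac{22}{81}$ for $n=4$ and $-\frac{62}{243}$ for $n=5$, which differ by $-\frac{128}{243}$. If the $O(1)$ term in (18) is taken to be a constant, it drops out of the difference, which becomes

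$$-\frac{17\cdot61}{324}+\frac{169\cdot9}{486}-\frac{443}{972}=-\frac{128}{243}.$$

We are not aware of an earlier determination of $b$ for the second and third rows.

Conformal symmetry gives further tests, because adding an $\ell=1$ quantum must raise $\Delta$ by exactly one. The derivation does not impose this at order $1/n$. Appendix B verifies it through two loops, for the self-energy and for the pair interaction.

## III. On resonances at finite $\lambda n$

The coefficients $C_0$ and $C_1$ are smooth for $m<3/8$. The series for $C_2$ is not, because the denominators in (5) can vanish.

Take $\ell$ even. When $3\omega_\ell=r\Omega$ with $r$ an odd integer, the level $\phi^n$ crosses the scalar with $q_\ell=3$ and $n-r+3$ fields. On a compact stable interval $\omega_\ell=w_\ell+O(1/\ell)$, while $\Omega$ increases strictly with $j$. These crossings are therefore spaced by $O(1/\ell)$.

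The two states mix with an amplitude proportional to $\sqrt g\,\langle uf_\ell^3\rangle$. We now show that it is nonzero for all large even $\ell$.

The function $F=uf_\ell^3$ is meromorphic, with one pole in each period cell of $y$. At a crossing, $F$ is invariant under the real period $\pi/\Omega$ of $y$. Under the imaginary period it is multiplied by a constant $M$, because $\dot F/F$ is elliptic. Integrating around a cell gives

$$(1-M)\,\frac\pi\Omega\,\langle F\rangle=2\pi i\,{\rm Res}\,F .\tag{19}$$

Let $\tau$ be the distance from the pole. Then $u\simeq\pm i\sqrt2/\tau$ is odd in $\tau$, and $3y\simeq-6/\tau^2$. The mode function has a double pole, since $R_\ell\sim\tau^{-4}$. Keeping the highest power of $z$ in each coefficient, the equation $\ddot f+(z+3y)f=0$ gives

$$f_\ell\propto\tau^{-2}\Big(1+\frac{z\tau^2}6+\frac{z^2\tau^4}{24}+c\,\tau^5-\frac{z^3\tau^6}{144}+\dots\Big).$$

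The free constant $c$ does not contribute to the residue, which is proportional to $\frac{11}{432}z^3+O(z^2)$. By (19), $\langle F\rangle\ne0$ for large $\ell$.

The terms of (11) thus have poles on a dense set of stable values of $\lambda n$, including values far below the first classical instability. The residues decrease exponentially with $\ell$, which is why the series still converges almost everywhere. At a pole, mixing of order $n^{-1/2}$ takes over and (1) must be replaced by degenerate perturbation theory. This is a large-$n$ counterpart of the level repulsion studied in [13].

We close with what remains open. We have not evaluated (6) numerically in three dimensions, and it does not apply to unstable orbits. Its expansion to order $j^5$, which we have not carried out, would give the coefficient of $n^5$ in the six-loop dimension of $\phi^n$.

## Appendix A: Derivation of the main result

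### 1. The Hamiltonian

In minimal subtraction the beta function of $\hat g=\lambda/2\pi^2$ is [14]

$$\beta=-\epsilon\hat g+\tfrac94\hat g^2-\tfrac{51}{16}\hat g^3+\tfrac{27}{64}\big(\tfrac{145}8+12\zeta_3\big)\hat g^4+\dots$$

Its zero gives (2). Let $g_0$ be the bare coupling divided by the volume of $S^{d-1}$. The renormalization scale is arbitrary at the fixed point, and we choose it so that $g_0=\mu\hat g+O(\hat g^2)$. Then

$$g_0=g+\tfrac94Bg^2+\big(\tfrac{81}{16}-\tfrac{51}{32}\epsilon\big)B^2g^3+\dots,\qquad B=\frac1{\mu\epsilon}.\tag{A1}$$

We treat $g$ and $\epsilon$ as independent until the poles have cancelled. The conformal mass needs no counterterm at two loops [15].

Write the bare field as $(x+\eta)/\sqrt{\rm Vol}$, with $x$ homogeneous and $\overline\eta=0$. The bar denotes the average over the sphere. The Hamiltonian is

$$H=\tfrac12p^2+\tfrac12\mu^2x^2+\tfrac14g_0x^4+\tfrac12\overline{\pi^2+\eta(\mu^2-\nabla^2+3g_0x^2)\eta}+g_0x\,\overline{\eta^3}+\tfrac14g_0\overline{\eta^4}.$$

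We describe $x$ in the eigenbasis of the quartic oscillator with coupling $g$. This is a Hamiltonian form of the collective-coordinate method, and no propagator for the zero mode is needed. Dunham's quantization condition [16], $\oint p\,dx-\frac1{24}\partial_E\oint V_{xx}\,dt=2\pi I$, gives the oscillator levels

$$\frac eg+gE_D+O(g^3),\qquad E_D=\frac1{24}\Big(\frac{\mu^2+3\langle y\rangle}\Omega\Big)'.$$

Matrix elements of powers of $x$ equal the classical Fourier coefficients at the mean action of the two states, up to relative corrections $O(I^{-2})$. This is the usual midpoint rule. It holds because, with this labelling, the matrix product is the Moyal product in $(I,\theta)$, and symmetrized products and commutators then expand in steps of $I^{-2}$.

Let $\kappa=-i\partial_\theta$ measure the departure of the oscillator's action from $I$. By the midpoint rule, $gx^2=y+\frac g2\{\kappa,y'\}+O(g^2)$. Hence

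$$H=\frac eg+K+\sqrt g\,u\,\overline{\eta^3}+gH_2+O(g^{3/2}),\tag{A2}$$

with

$$\begin{aligned}K&=\Omega\kappa+\mathcal H(\theta),\qquad\mathcal H=\tfrac12\overline{\pi^2+\eta(\mu^2-\nabla^2+3y)\eta}+\tfrac9{16}By^2,\\ H_2&=E_D+\tfrac12\Omega'\kappa^2+\tfrac12\{\kappa,\mathcal H'\}+\tfrac14\overline{\eta^4}+\tfrac{27}8By\,\overline{\eta^2}+\big(\tfrac{81}{64}-\tfrac{51}{128}\epsilon\big)B^2y^2 .\end{aligned}\tag{A3}$$

Half-integer orders are odd in $\eta$ and do not shift the levels. So $\mathcal W$ is the first-order shift due to $H_2$ plus the second-order shift due to $u\overline{\eta^3}$.

### 2. The spectrum of $K$

The modes obey $\ddot f+(z+3y)f=0$. For $f$ of the form (4), this is equivalent to

$$2R\ddot R-\dot R^2+4(z+3y)R^2=1 .\tag{A4}$$

Following Hermite's treatment of the Lamé equation [17], we differentiate (A4) and look for a solution quadratic in $y$. Using $\dot y^2=8ey-4\mu^2y^2-2y^3$, we find $P$. Evaluating (A4) at $y=0$ fixes $Q$. At large $\ell$, $R_\ell=\frac1{2w_\ell}-\frac{3y}{4w_\ell^3}+O(\ell^{-5})$, and the parenthesis in (7) is $O(\ell^{-5})$.

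Expand $\eta=\sum(f_\ell\,a_{\ell\alpha}+f_\ell^*a_{\ell\alpha}^\dagger)Y_{\ell\alpha}$ in real harmonics with $\overline{Y^2}=1$. The Fock states of the $a_{\ell\alpha}$ are the Floquet states of $\mathcal H$ [18]. They are therefore eigenstates of $K$, with eigenvalues

$$\varepsilon=\sum_{\ell\ge1}\mathcal N_\ell\,\omega_\ell+\tfrac9{16}B\langle y^2\rangle,\qquad\mathcal N_\ell=q_\ell+\tfrac12N_\ell .$$

All other eigenstates follow by multiplying with powers of $e^{i\theta}$, which shifts $\varepsilon$ by multiples of $\Omega$.

In subtraction terms we now read $w^{-3}$ as $1/(w\tilde w^2)$, where $\tilde w_\ell^2=w_\ell^2-\epsilon^2/4=(\ell+1)(\ell+1-\epsilon)$. This changes (7) only by $O(\epsilon^2)$. Define

$$\beta_k(\sigma)=\frac{\Gamma(k+1-\sigma)}{\Gamma(2-\sigma)\,(k+1)!},\qquad\sum_{k\ge1}\beta_k(\sigma)=\frac1\sigma ,\tag{A5}$$

where the sum telescopes. Since $N_\ell/(w_\ell\tilde w_\ell^2)=\beta_\ell(\epsilon)/\mu$, its sum over $\ell\ge1$ is exactly $B$.

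The binomial series gives $\sum_{\ell\ge0}N_\ell w_\ell^{\pm1}=0$ in dimensional regularization. It follows that

$$\varepsilon=E_1+\sum q_\ell\omega_\ell,\qquad\sum_{\ell\ge1}N_\ell R_\ell=G_0-\tfrac34By .\tag{A6}$$

In $d$ dimensions, $G_0$ means (9) with the weight $w_\ell^2$ replaced by $N_\ell$ and the constant $-\frac12$ by $-\frac1{2\mu}$.

For generic $j$, only states with the same $n$ and $\{q_\ell\}$ are degenerate. To see this, suppose that a finite integer combination of $\Omega$ and the $\omega_\ell$ vanishes on an interval, and continue it in $e$. If the largest $\ell$ involved is at least 2, then $\omega_\ell$ has a square-root branch point at the band edge $e=(z-1)(z-4)/9$. All lower frequencies are analytic there, which is a contradiction. This leaves $\Omega$ and $\omega_1=1+\Omega$ [5], which are independent. Accidental degeneracies therefore occur only at countably many $j$, and we exclude them.

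### 3. First order in $H_2$

Let $b_\ell=\sum_\alpha a_{\ell\alpha}^2$. The modes of degree $\ell$ contribute

- $h_\ell\mathcal N_\ell+\frac12(c_\ell b_\ell+{\rm h.c.})$ to $\mathcal H$,
- $2R_\ell\mathcal N_\ell+(f_\ell^2b_\ell+{\rm h.c.})$ to $\overline{\eta^2}$.

Here $h=|\dot f|^2+(z+3y)R$ and $c=\dot f^2+(z+3y)f^2$. Equation (A4) gives

$$h=\frac{1+2\chi}{2R},\qquad\dot h=3\dot yR,\qquad c\,f^{*2}=\chi-\tfrac i2\dot R .$$

The part of $\mathcal H-\varepsilon$ that preserves the $q_\ell$ thus has time derivative $\frac32\dot yG$ and mean $\sum\mathcal N_\ell\langle\dot R_\ell^2/2R_\ell\rangle$. It is therefore equal to $D$. The corresponding part of $\mathcal H'$ is $\frac32y'G$.

On an eigenstate of $K$ we may replace $\kappa$ by $(\varepsilon-\mathcal H)/\Omega$. The two terms of $H_2$ that contain $\kappa$ then give

$$\frac{\Omega'\langle D^2\rangle}{2\Omega^2}-\frac{3\langle y'DG\rangle}{2\Omega}+\sum_\ell Z_\ell\,\tfrac12\{b_\ell,b_\ell^\dagger\}.$$

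We have $\frac12\{b_\ell,b_\ell^\dagger\}=N_\ell+2q_\ell+b_\ell^\dagger b_\ell$. The operator $b_\ell^\dagger b_\ell$ is a pair interaction, equal to $2N_\ell$ on a singlet and to zero otherwise. Together with $E_D$, this yields (10) and the last term of (13).

For the other terms of $H_2$ we normal order and use (A6). The finite part is

$$\tfrac34\langle G_0^2\rangle+3\sum q_\ell\langle G_0R_\ell\rangle+\tfrac14\big\langle\overline{:\!\eta^4\!:}\big\rangle,\tag{A7}$$

and the remainder is

$$\tfrac94B\langle yG\rangle-\big(\tfrac{27}{32}+\tfrac{51}{128}\epsilon\big)B^2\langle y^2\rangle .\tag{A8}$$

### 4. Second order in the cubic vertex

The cubic vertex is already normal ordered, because $\overline\eta=0$. Each of its Fourier components changes $K$ by its frequency, which produces the denominators in (5). Wick's theorem gives terms with one, two and three contractions, with multiplicities 9, 18 and 6. The angular weight is $A_{123}=\sum_{\alpha_i}(\overline{Y_1Y_2Y_3})^2$. On $S^3=SU(2)$, character orthogonality gives the value stated above (11).

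*One contraction.* Together with the last term of (A7), this gives the two-body operator

$$\big\langle:\tfrac14\overline{\eta^4}-\tfrac92\,\overline{u\eta^2\,(\partial_t^2+\mu^2-\nabla^2+3y)^{-1}u\eta^2}:\big\rangle ,$$

where the inverse acts on harmonics $L\ge1$. The two orderings of the vertices give the two terms of $\mathcal G_L$.

For $\ell_1\ne\ell_2$, the external quanta attach to the contact term in 24 ways and to each exchange channel in 8 ways. This gives the coefficients $6$ and $-36$. Identical quanta bring a factor $\frac12$.

The angular factors follow from writing the harmonics as $\sqrt w$ times Wigner matrices. The coupled wavefunction at coincident points has squared norm $s$. A harmonic of degree $L$ acts between degrees $\ell$ and $\ell'$ as $\sqrt{w_Lw_\ell w_{\ell'}}$ times one unit tensor of rank $L/2$ for each $SU(2)$. The formula for the scalar product of two tensor operators then gives (14). This establishes (13).

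*Two contractions.* These give $\sum q_\ell$ times (12), without the subtraction and with $N_\ell$ in place of $w_\ell^2$. At large $\ell_1$ the two brackets add up to $\langle yR_\ell\rangle/4w_1^3+O(\ell_1^{-4})$, by the expansion used for (A9) below. Completeness gives $\sum_{\ell_2\ge0}A_{\ell12}=N_\ell N_1$ in any dimension.

The subtracted terms therefore sum to $-\frac92B\sum q_\ell\langle yR_\ell\rangle$. This cancels the $q_\ell$-dependent part of (A8) and leaves (12).

*Three contractions.* These give $-6\sum_kS_k$, which we now renormalize.

### 5. The sunset

We first control the small denominators. Let $W=w_1+w_2+w_3=2k+3\mu$. The periodic factor of $\sqrt{w_1w_2w_3}\,uf_1f_2f_3$ is analytic and bounded in a strip, uniformly in the $\ell_i$. Its Fourier components with $|\nu-W|>W/2$ are therefore exponentially small in $W$.

On a compact stable interval, $(\omega_1+\omega_2+\omega_3)/\Omega$ has a $j$-derivative of size $W$ when $W$ is large. It thus lies within $W^{-4}$ of an integer only on a set of measure $O(W^{-4})$. There are $O(W^2)$ triples for each $W$, so these measures are summable. By the Borel–Cantelli lemma, for almost every $j$ all but finitely many denominators exceed $\Omega W^{-4}$ in modulus.

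The exponentially small components then sum absolutely and can be evaluated at $d=4$. The same argument applies to (12).

In the remaining components we expand $1/\nu$ about $1/W$. With $r_i=2w_iR_i$ and $w_<=\min w_i$, Parseval's identity gives

$$8w_1w_2w_3[uf_1f_2f_3]=\frac{\langle y\,r_1r_2r_3\rangle}W-\frac{3\langle y^2\rangle}{2W^2}\sum_i\frac1{w_i}+\frac{\langle\dot u^2\rangle}{W^3}+O\Big(\frac1{w_<^3W^2}+\frac1{w_<^2W^3}+\frac1{W^4}\Big).\tag{A9}$$

At least two of the $w_i$ are of order $W$, so to this accuracy $r_1r_2r_3=1+\sum_i(r_i-1)$. The virial theorem gives $\langle\dot u^2\rangle=\mu^2\langle y\rangle+\langle y^2\rangle$.

Next we need the sums of $A_{123}/(w_1w_2w_3)$ at fixed $k$ in $d$ dimensions. The projector on degree $\ell$ has kernel $(w_\ell/\mu)C_\ell^{(\mu)}$. Its coefficient in the Gegenbauer polynomial $C^{(\gamma)}_{\ell+2i}$ is $(\gamma)_{\ell+i}(\gamma-\mu)_i/[(\mu+1)_{\ell+i}\,i!]$ [19]. Squaring and cubing the Gegenbauer generating function then gives the sum at fixed $\ell_1=\ell$ and the total sum, both including lines with $\ell_i=0$:

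$$p_k(\ell)=\frac{(2\mu)_k}{\mu^3(\mu+1)_k}\,\frac{(2\mu)_\ell}{\ell!}\,\frac{(\mu)_{k-\ell}}{(k-\ell)!},\qquad\tau_k=\frac{(2\mu)_k(3\mu)_k}{\mu^3(\mu+1)_k\,k!}.$$

At fixed $\ell$ and large $k$, $p_k(\ell)/W\simeq\beta_k(\epsilon)N_\ell/(2\mu w_\ell)$.

Now split $r_i-1$ into $-3y/2\tilde w_i^2$ and a remainder of order $w_i^{-4}$. The remainders build the sum in $G_0$. Removing the three triples that contain an $\ell_i=0$ supplies its constant $-1/2\mu$. Hence

$$\begin{gathered}S_k=\frac{\langle y\rangle}8\frac{\tau_kW}{W^2-\mu^2}+\frac{3\beta_k(\epsilon)}{8\mu}\langle yG_0\rangle+X_k\langle y^2\rangle+O(k^{-2+\delta}),\\ X_k\simeq\frac{\tau_k}{8W^3}-\frac9{16}\sum_{\ell=1}^kp_k(\ell)\Big(\frac1{\tilde w_\ell^2W}+\frac1{w_\ell W^2}\Big).\end{gathered}\tag{A10}$$

For any small $\delta>0$ the error is uniform near $\epsilon=0$, because $p_k(\ell)=O(\ell k^{\delta/2})$. The symbol $\simeq$ denotes equality to this accuracy.

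In the last term of $X_k$ we may replace $w_\ell$ by $\ell+1-\epsilon$. Both sums over $\ell$ are then Vandermonde convolutions. For example,

$$\sum_{\ell=0}^k\frac{(2\mu)_\ell(\mu)_{k-\ell}}{\ell!\,(k-\ell)!\,\tilde w_\ell^2}=\frac{(\mu)_{k+1}-(3\mu-2)_{k+1}}{\epsilon(1-\epsilon)(k+1)!}.$$

By Stirling's formula we may therefore take

$$\begin{gathered}\mu^2X_k=-\frac9{32\epsilon}\big[\beta_k(\epsilon)-\xi\beta_k(2\epsilon)\big]+\frac{\xi\beta_k(2\epsilon)}{64(3\mu-2)}\Big(\frac{1-\epsilon}{3\mu-1}-9\Big),\\ \xi=\frac{\Gamma(\mu)\Gamma(2-2\epsilon)}{(1-\epsilon)\Gamma(2-\epsilon)\Gamma(3\mu-2)}=1+\Big(\frac{\pi^2}{12}-1\Big)\epsilon^2+O(\epsilon^3).\end{gathered}\tag{A11}$$

At $\epsilon=0$ this is $X_k=(19-36H_k)/[128(k+1)]$, and the three explicit terms of (A10) are the subtractions in (11). The subtracted series converges uniformly, so it can be evaluated at $d=4$.

It remains to add back the three terms in $d$ dimensions. The first is a very-well-poised ${}_5F_4(1)$, which Dougall's formula [19] sums to

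$$\sum_{k\ge0}\frac{\tau_kW}{W^2-\mu^2}=\frac3{8\mu^4}\,\frac{\Gamma(1+\mu)^2\,\Gamma(1+2\mu)\,\Gamma(1-2\mu)}{\Gamma(1+3\mu)\,\Gamma(1-\mu)}\ \xrightarrow{\ \epsilon\to0\ }\ -\frac1{16}.$$

Removing the $k=0$ term, which equals $\frac38$, and multiplying by $-\frac68\langle y\rangle$ gives $\frac{21}{64}\langle y\rangle$.

The second term gives $-\frac94B\langle yG_0\rangle$ by (A5). This cancels the corresponding part of (A8).

The third follows from (A5) and (A11):

$$-6\sum_{k\ge1}X_k=\big(\tfrac{27}{32}+\tfrac{51}{128}\epsilon\big)B^2+\frac{741}{512}-\frac{9\pi^2}{128}+O(\epsilon).$$

Its double and single poles cancel the rest of (A8), so the calculation independently recovers the two-loop beta function. The finite terms are those of (11). This completes the derivation of (6).

## Appendix B: Expansions at small $j$

### 1. The operators $\phi^n$

At $\mu=1$, Eq. (3) gives

$$\begin{gathered}e=j+\tfrac38j^2-\tfrac{17}{64}j^3+\tfrac{375}{1024}j^4+\dots,\qquad\langle y\rangle=j-\tfrac34j^2+\tfrac{85}{64}j^3+\dots,\\ \langle y^2\rangle=\tfrac32j^2-\tfrac{17}8j^3+\dots,\qquad y=\langle y\rangle+(j-\tfrac58j^2)\cos2\theta+\tfrac18j^2\cos4\theta+\dots\end{gathered}$$

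The dependence on $\mu$ follows from $e\to\mu^4e(j/\mu^3)$ and $y\to\mu^2y(j/\mu^3)$.

The parenthesis in (7) starts with $-9j^2/[16w^3(w^2-\mu^2)]$. For $\ell=1$, the identity $\partial_z\omega=\langle R\rangle$ gives $\omega_1=1+\Omega-\epsilon\langle y^2\rangle/8e+O(\epsilon^2)$, which adds $\epsilon j^2/256$ to it. Summing over $\ell$,

$$E_1=-\frac\mu2-\frac{3j}{4\mu^2}+\Big(\frac{63}{128}+\frac{353}{256}\epsilon\Big)j^2+\dots\tag{B1}$$

Expanding (4) at $d=4$ gives $\langle D\rangle=\frac{53}{256}j^2+\dots$ and

$$\begin{aligned}G_0&=-\frac12+\frac{e+5y}{16}-\frac{y^2}{4e}+\Big(\frac{27\zeta_3}{16}-\frac{517}{256}\Big)e^2-\frac{11}{128}ey+\frac9{64}y^2+O(j^3),\\ w^2Z_\ell&=\frac{9j}{16(w^2-1)}-\frac{27j^2}{64(w^2-1)}\Big(1+\frac4{w^2}+\frac5{w^2-1}\Big)+O(j^3).\end{aligned}$$

For $\ell=1$ the $j^2$ term of the last line is replaced by $-\frac{39}{64}j^2$.

The mode functions are

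$$\varphi_w\equiv\sqrt{2w}\,f_\ell=e^{-i\omega_\ell t}\Big[1-\frac{3j}{4w^2}+\sum_\pm\frac{3j\,e^{\mp2i\theta}}{8(1\pm w)}-\delta_{\ell1}\frac j{16}e^{4i\theta}+O(j^2)\Big].\tag{B2}$$

Through order $j^2$, each allowed triple therefore contributes to $S_k$ the amount

$$\frac1{16}\sum_\pm\Bigg\{\frac{\langle y\rangle+j^2\sum_i\big(\frac3{4(1\pm w_i)}-\frac3{2w_i^2}\big)}{W\pm1}-j^2\,\frac{\sum_i\frac3{2w_i}\pm\frac34}{(W\pm1)^2}\Bigg\}.$$

At fixed $k$, the value $w_1=w$ occurs $w-2\delta_{w,k+1}$ times for $2\le w\le k+1$. The harmonic numbers telescope, and the sum over $k$ in (11) equals $\frac3{64}\langle y\rangle+(\frac{27}{64}\zeta_3-\frac{57}{256})j^2$.

The contributions to $\mathcal W_{\rm vac}$ are then as follows.

| Term | $j^0$ | $j^1$ | $j^2$ |
|---|---|---|---|
| $E_D$ | $\frac3{32}$ | $-\frac{67}{256}$ | $\frac{1707}{2048}$ |
| terms with $D$ | $0$ | $-\frac9{32}$ | $\frac{915}{1024}$ |
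| $\sum w^2Z_\ell$ | $0$ | $\frac{27}{64}$ | $\frac{27\pi^2}{256}-\frac{1959}{1024}$ |
| $\frac34\langle G_0^2\rangle$ | $\frac3{16}$ | $0$ | $\frac{2241}{2048}-\frac{81\zeta_3}{64}$ |
| $\mathcal S$ | $0$ | $\frac3{64}$ | $\frac{3555}{1024}-\frac{27\pi^2}{256}-\frac{81\zeta_3}{32}$ |

The columns add up to (15). Combining this with $e/g$, (B1) and (2) gives (16).

### 2. Operators with derivatives

At order $j$, the terms with $D$ equal $-\frac98j\,(-\frac12+\sum q_\ell/w_\ell)^2$. We can thus write

$$\mathcal W=\mathcal W_{\rm vac}+\sum_\ell q_\ell\mathcal W_\ell+\sum_{\rm pairs}\mathcal U,\qquad\mathcal U=\mathcal V-\frac{9j}{4w_1w_2}+O(j^2).\tag{B3}$$

The frequencies are

$$\omega_\ell-\Omega=\ell+\Big(\frac3{2w}-\frac34\Big)j+v_wj^2+\dots,\qquad v_w=\frac{51}{64}-\frac9{8w}-\frac9{8w^3}-\frac9{16w(w^2-1)}.$$

When $c=a+b-1$, one denominator in $[u\varphi_a\varphi_b\varphi_c^*]$ is $O(j)$. By (B2), that component contributes $-\Theta_{ab}/3$, where

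$$\begin{gathered}\Theta_{ab}=\frac1{d_{ab}}\Big[1+j\rho_{ab}+\frac{2j(v_a+v_b-v_c)}{3d_{ab}}\Big],\qquad d_{ab}=\frac12+\frac1c-\frac1a-\frac1b,\\ \rho_{ab}=-\frac34-\frac32\Big(\frac1{a^2}+\frac1{b^2}+\frac1{c^2}\Big)+\frac34\Big(\frac1{c+1}-\frac1{a-1}-\frac1{b-1}\Big).\end{gathered}\tag{B4}$$

Free mode functions suffice for all other components. With $w=\ell+1$, Eqs. (8), (10) and (12) give

$$\begin{aligned}\mathcal W_\ell={}&-\frac3{4w}+\frac3{4w^2}\sum_{a=2}^{w-1}\Theta_{a,w+1-a}+\frac{9j}8\Big(\frac1w-\frac1{w^2}+\frac1{w^3}+\frac1{w^2(w^2-1)}\Big)\\&-\frac{9j}{16w^2}\Big[w(3-H_w-H_{w+1})+(w-2)\Big(1+\frac1w+\frac1{w+1}\Big)\Big]+O(j^2).\end{aligned}\tag{B5}$$

A state with one quantum has $\Delta=\Delta_{n-1}+\omega_\ell+g\mathcal W_\ell$, with $I=n-\frac12$.

- For $\ell=1$, $\mathcal W_1=-\frac38+\frac{39}{64}j$. This is the value required by $\Delta=\Delta_n+1$.
- For $\ell=2$, $\mathcal W_2=-\frac34+\frac{37}{32}j$, which gives (17).

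For a pair with $\ell=1$ and $\ell=2$, conformal symmetry requires $\mathcal U=\omega_2'=\frac12-\frac{169}{192}j$. In the representation $(\frac32,\frac12)$ the weights are $s=0$, $t_2=-1$ and $x_3=-x_1=\frac23$. The exchange terms are $\mathcal G_2=\frac j{192}$, $\mathcal G_1=\frac1{48}-\frac{119}{4608}j$ and $\mathcal G_3=\frac{7j}{2304}$. Inserting them in (13) and (B3) gives the required value.

For two quanta with $\ell=2$,

$$\mathcal U=\frac s{12}\Big(1-\frac j3\Big)-j\Big(\frac14+\frac{t_2}8+\frac{t_4}{24}\Big)+\mathcal U_s ,$$

where $\mathcal U_s$ collects the $\delta_{L,2J}$ term and the singlet term of (13).

| $(J,\bar J)$ | $s$ | $t_2$ | $t_4$ | $\mathcal U_s$ | $\mathcal U$ |
|---|---|---|---|---|---|
| $(0,0)$ | $9$ | $3$ | $5$ | $\frac9{64}j$ | $\frac34-\frac{181}{192}j$ |
| $(1,1)$ | $3$ | $\frac34$ | $\frac54$ | $\frac{21}{320}j$ | $\frac14-\frac{397}{960}j$ |
| $(2,0)$ | $0$ | $-\frac32$ | $\frac12$ | $0$ | $-\frac1{12}j$ |
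| $(2,2)$ | $\frac95$ | $\frac34$ | $\frac1{20}$ | $-\frac9{10}-\frac{381}{320}j$ | $-\frac34-\frac{1523}{960}j$ |

Finally, $\Delta=\Delta_{n-2}+2\omega_2+g(2\mathcal W_2+\mathcal U)$ with $I=n-\frac32$. This gives (18), with $a=6-8\,\mathcal U(0)$ and $b=\frac{131}{486}-\frac{16}{81}\,\mathcal U'(0)$.
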